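\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\df}{\operatorname{def}}
\newcommand{\ex}{\operatorname{ex}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em,itemsep=2pt}
\newcommand{\parhead}[1]{\par\smallskip\noindent\textit{#1}\enspace}

\title[Rainbow arborescences]{The rainbow arborescence conjecture for digraphs of in-degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
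Yokoi conjectured that from any $n-1$ spanning arborescences on the same $n$ vertices one can select one arc each so that the selected arcs form a spanning arborescence. B\'erczi, Kir\'aly, Yamaguchi, and Yokoi proved this when the underlying undirected graph has at most one cycle. We prove the conjecture for every digraph in which each vertex has at most two in-neighbours, with no assumption on the number of cycles, the roots, or the multiplicities of the arborescences. The degree bound is needed only within each block, so the conjecture holds for all cacti. For arbitrary digraphs, we bound the number of additional arborescences needed in terms of the in-degrees that exceed two. In particular, $n+O(1)$ arborescences suffice on the subdivisions of any fixed graph, where the previous bound was $2n-4$. The proof replaces a set of colours that violates Hall's condition by copies of a single arborescence. The conjecture for unrestricted in-degrees remains open.
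\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The Ryser--Brualdi--Stein conjecture asserts that every Latin square of order $k$ has a partial transversal of size $k-1$; Montgomery~\cite{Montgomery} proved this for large $k$. Aharoni, Kotlar, and Ziv~\cite{AKZ} proposed an extension to matroids: any $k$ disjoint common independent sets of size $k$ in two matroids should have a common independent partial transversal of size $k-1$. The loss of one element is unavoidable, as the two perfect matchings of a four-cycle show. The spanning arborescences of a digraph are also common independent sets of two matroids, but for them no such example is known. This led Yokoi to the following conjecture; see~\cite{BKYY}.

\begin{conjecture}[Rainbow arborescence conjecture]
\label{conj}
Let $A_1,\ldots,A_{n-1}$ be spanning arborescences on a common set of $n$ vertices. Then there are arcs $e_1\in A_1,\ldots,e_{n-1}\in A_{n-1}$ that form a spanning arborescence.
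\end{conjecture}

The given arborescences may have different roots, and the root of the new one is not prescribed. B\'erczi, Kir\'aly, Yamaguchi, and Yokoi~\cite{BKYY} showed that $2n-4$ arborescences always suffice when $n\ge3$. They proved the conjecture when every $A_i$ is a path or a star, when at most two vertices are roots of more than one $A_i$, and when the underlying undirected graph of the union has at most one cycle. The case of a single cycle~\cite{BKYYcycle} is the main result of their work, and its proof is a long analysis of the relative positions of blocking sets along the cycle.

We prove the conjecture for all digraphs in which every vertex has at most two in-neighbours. Besides bidirected cycles, this class contains, for example, all unions of two directed Hamilton cycles and the directed toroidal grids. We do not prove Conjecture~\ref{conj} in full. Section~\ref{sec:limits} identifies the step of the proof that fails for larger in-degrees.

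\subsection{Main results}
\label{sec:results}

Throughout, $V$ is a set of $n\ge1$ vertices. An \emph{arc} is an ordered pair $uv$ of distinct vertices; it \emph{enters} its head $v$. Digraphs have no parallel arcs, but may contain both $uv$ and $vu$. Thus the \emph{in-degree} $d_G^-(v)$ is the number of in-neighbours of $v$ in $G$. An \emph{arborescence on $V$} is a set of $n-1$ arcs along which every vertex of $V$ can be reached from one vertex, the \emph{root}. An \emph{arborescence of $G$} is an arborescence on $V(G)$ consisting of arcs of $G$.

Let $(A_c)_{c\in C}$ be a family of arborescences on $V$. We call the indices \emph{colours}. Different colours may share arcs, and may even have the same arborescence. For $S\subseteq C$, put $A(S)=\bigcup_{c\in S}A_c$. A set $B$ of arcs is \emph{$S$-rainbow} if there is an injection $\lambda\colon B\to S$ with $e\in A_{\lambda(e)}$ for every $e\in B$. It is \emph{rainbow} if it is $C$-rainbow.

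\begin{theorem}[In-degree two]
\label{thm:A}
Let $(A_c)_{c\in C}$ be a family of $n-1$ arborescences on $V$. If every vertex is entered by at most two arcs of $A(C)$, then there is a rainbow arborescence on $V$.
\end{theorem}

Theorem~\ref{thm:A} yields a bound for every digraph. The \emph{underlying graph} of $G$ is the simple graph obtained by forgetting directions, and a \emph{block} of $G$ is the subdigraph induced by a block of the underlying graph. Define
\[
 \ex(G)=\sum_{v:\ d_G^-(v)\ge3}\bigl(d_G^-(v)-1\bigr),
 \qquad
 h(G)=\max\{\ex(H):H\text{ is a block of }G\},
\]
with $h(G)=0$ if $G$ has one vertex.

\begin{theorem}[Arbitrary digraphs]
\label{thm:B}
Let $G$ be a digraph with $n$ vertices. Every family of at least $n-1+h(G)$ arborescences of $G$ has a rainbow arborescence on $V(G)$. In particular, Conjecture~\ref{conj} holds for $G$ if every block of $G$ has maximum in-degree at most two.
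\end{theorem}

A \emph{cactus} is a connected graph in which every edge lies on at most one cycle.

\begin{corollary}
\label{cor:C}
Let $G$ be a digraph with $n$ vertices whose underlying graph is connected.
\begin{enumerate}
\item If the underlying graph is a cactus, then Conjecture~\ref{conj} holds for $G$.
\item If the underlying graph has $n+t$ edges, where $t\ge0$, then every family of $n-1+4t$ arborescences of $G$ has a rainbow arborescence on $V(G)$.
\end{enumerate}
\end{corollary}

The case $t=0$ of~(ii) is the theorem of~\cite{BKYY,BKYYcycle}. Subdividing an edge does not change $t$, so~(ii) gives the conjectured bound up to an additive constant for the subdivisions of any fixed graph.

\subsection{Why different roots cause difficulty}

If all colours have the same root, a rainbow arborescence can be grown from that root greedily (Lemma~\ref{lem:greedy}). With different roots, there may be just one feasible root, and it need not be the root of any colour. Consider the bidirected path $v_0v_1\cdots v_{n-1}$, with $a$ colours rooted at $v_0$ and $b=n-1-a$ colours rooted at $v_{n-1}$. The arborescence rooted at $v_j$ has $j$ arcs directed towards $v_0$, so it is rainbow only for $j=b$. In general digraphs, deciding whether a prescribed root is feasible is NP-complete~\cite{BKYY}. We therefore work with all arborescences at once, and connect them by exchanges of single arcs that may move the root.

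\subsection{Proof strategy}

By Hall's theorem, an arborescence $X$ fails to be rainbow exactly when some set $S$ of colours is \emph{deficient}, that is, when $A(S)$ contains fewer than $|S|$ arcs of $X$. Suppose that the arc of $X$ entering $v$ is not in $A(S)$. Under the degree bound, only one other arc can enter $v$, so the colours of $S$ agree at $v$, apart from those rooted there. Hence the colours of a deficient set disagree at few vertices.

We contract the arcs on which they agree and apply induction. This produces an arborescence $M$ in which \emph{any} $|S|$ arcs form an $S$-rainbow set (Lemma~\ref{lem:merge}). Replacing every colour of $S$ by a copy of $M$ then turns a counterexample into a counterexample with fewer distinct arborescences, provided that $S$ contains two different ones.

If this merging were always possible, then in a minimal counterexample every deficient set would consist of copies of one arborescence. That arborescence could not change under an exchange, and a sequence of exchanges would lead to the absurd conclusion that its copies are deficient for itself. The roots leave one borderline case, in which the count falls short by a single colour (Lemma~\ref{lem:mixed}). In this case all but one of the arcs of $X$ can be coloured. We finish by minimising a subtree of $X$ and then moving the root along the unused colour.

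\subsection{Related work}

\parhead{Two matroids.}
Aharoni, Kotlar, and Ziv~\cite{AKZ} proved their conjecture with $k-\sqrt k$ in place of $k-1$. Kotlar and Ziv~\cite{KZ} showed that $2k-1$ common independent sets of size $k$ have a rainbow common independent set of size $k$. For arborescences this gives the bound $2n-3$, which was lowered to $2n-4$ in~\cite{BKYY}. That paper also finds a rainbow arborescence with $\lfloor n/2\rfloor$ arcs on a subset of the vertices, and reports a computer verification of Conjecture~\ref{conj} for $n\le8$.

\parhead{Sign vectors.}
The choice between two entering arcs resembles a choice of sign. Cho, Lee, and Meunier~\cite{CLM} studied the corresponding selection problem for topes of uniform oriented matroids. They used a common generalisation of the lemmas of Sperner and Meshulam to solve it when all the given topes agree on some element. Our proof does not use their results.

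\parhead{Merging and exchanges.}
The merging step has a geometric precedent. In the circle covering theorem of Goodman and Goodman~\cite{GG} and in the proof of Fejes T\'oth's zone conjecture by Jiang and Polyanskii~\cite{JP}, several discs or zones are covered by a single one of the same total size. Here several colours are replaced by a single arborescence of the same total multiplicity. The fact that any two arborescences are joined by exchanges of single arcs is due to Ito et~al.~\cite{Ito}; we include its short proof. The exchange that moves the root is familiar from the proof of the Markov chain tree theorem by Anantharam and Tsoucas~\cite{AT}.

\subsection{Organization}
Section~\ref{sec:prelim} records the facts about exchanges and Hall's condition that we need. The merging lemma is proved in Section~\ref{sec:merge}, and Theorem~\ref{thm:A} in Section~\ref{sec:proof}. Theorem~\ref{thm:B} and Corollary~\ref{cor:C} follow in Section~\ref{sec:beyond}. Sections~\ref{sec:limits} and~\ref{sec:open} contain limitations and open problems.

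\section{Preliminaries}
\label{sec:prelim}

\subsection{Arborescence facts}
In an arborescence, no arc enters the root and exactly one arc enters every other vertex. The \emph{depth} of a vertex is its distance from the root. For an arborescence $X$, let $Z_X(v)$ be the set of vertices reachable from $v$ in $X$, including $v$. No arc of $X$ leaves $Z_X(v)$. If $v$ is not the root, the only arc of $X$ entering $Z_X(v)$ from outside is the arc entering $v$. Two arborescences on $V$ are \emph{adjacent} if one is obtained from the other by replacing one arc.

\begin{lemma}
\label{lem:exchange}
Let $X$ be an arborescence on $V$ with root $z$.
\begin{enumerate}
\item If $e\in X$ enters $w$ and $u\notin Z_X(w)$, then $X-e+uw$ is an arborescence with root $z$.
\item If $u\ne z$ and $e$ is an arc of the path from $z$ to $u$ in $X$, then $X-e+uz$ is an arborescence rooted at the head of $e$.
\item Every arborescence $Y$ on $V$ can be reached from $X$ in $|Y\setminus X|$ steps between adjacent arborescences contained in $X\cup Y$.
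\end{enumerate}
\end{lemma}

\begin{proof}
In~(i) and~(ii), the set $X-e$ consists of two arborescences on complementary vertex sets, rooted at $z$ and at the head of $e$. The new arc joins a vertex of one of them to the root of the other.

For~(iii), let $X\ne Y$. It suffices to replace an arc of $X\setminus Y$ by an arc of $Y\setminus X$. If $Y$ contains an arc $uz$, then the path from $z$ to $u$ in $X$ has an arc outside $Y$, since $Y$ has no cycle, and we apply~(ii). Otherwise $Y$ has root $z$. Choose $uw\in Y\setminus X$ with $w$ of minimum depth in $Y$. The path from $z$ to $u$ in $Y$ lies in $X$ and avoids $w$. Hence $u\notin Z_X(w)$, and we apply~(i).
\end{proof}

The next observation appears in~\cite{BKYY}.

\begin{lemma}
\label{lem:greedy}
Any $n-1$ arborescences on $V$ with a common root $r$ have a rainbow arborescence on $V$ with root $r$.
\end{lemma}

\begin{proof}
Start from $\{r\}$ and process the colours in any order. Every colour has an arc leaving any proper subset of $V$ that contains $r$. Add such an arc leaving the current set, together with its head.
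\end{proof}

\subsection{Deficiency}
For an arborescence $X$ on $V$ and $S\subseteq C$, put
\[
 \df_X(S)=|S|-|X\cap A(S)|.
\]
The set $S$ is \emph{deficient for $X$} if $\df_X(S)\ge1$.

\begin{lemma}
\label{lem:def}
Let $X$ be an arborescence on $V$, and let $S,S'\subseteq C$.
\begin{enumerate}
\item The largest $S$-rainbow subset of $X$ has $|S|-\max_{R\subseteq S}\df_X(R)$ arcs.
\item $\df_X(S\cup S')+\df_X(S\cap S')\ge\df_X(S)+\df_X(S')$. In particular, $\df_X$ is superadditive on disjoint sets.
\item If $Y$ is adjacent to $X$, then $\df_X(S)\ge\df_Y(S)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(i) is the defect form of Hall's theorem for the bipartite graph joining each $c\in S$ to the arcs of $X\cap A_c$. Part~(ii) follows from $A(S\cup S')=A(S)\cup A(S')$ and $A(S\cap S')\subseteq A(S)\cap A(S')$, together with $\df_X(\varnothing)=0$. Part~(iii) holds because $|X\setminus Y|=1$.
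\end{proof}

\section{Merging colours}
\label{sec:merge}

Let $S$ be a nonempty set of colours. An arborescence $M$ on $V$ \emph{represents} $S$ if every set of at most $|S|$ arcs of $M$ is $S$-rainbow. This implies $M\subseteq A(S)$.

\begin{lemma}
\label{lem:criterion}
If $|M\setminus A(R)|\le|S\setminus R|$ for every nonempty $R\subseteq S$, then $M$ represents $S$.
\end{lemma}

\begin{proof}
Otherwise, by Hall's theorem, there is $B\subseteq M$ with $|B|\le|S|$ such that fewer than $|B|$ colours of $S$ contain an arc of $B$. Let $R$ be the set of the other colours of $S$. Then $R\ne\varnothing$ and $|M\setminus A(R)|\ge|B|>|S\setminus R|$.
\end{proof}

\begin{example}
Let $S$ consist of $a\ge1$ copies of $T$ and $b\ge1$ copies of $T'$, where $|T'\setminus T|\le a+b$. The sequence from $T$ to $T'$ in Lemma~\ref{lem:exchange}(iii) contains an arborescence $M\subseteq T\cup T'$ with $|M\setminus T|\le b$ and $|M\setminus T'|\le a$. By Lemma~\ref{lem:criterion}, it represents $S$.
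\end{example}

For more than two arborescences, we obtain a representative from a smaller instance of Theorem~\ref{thm:A}.

\begin{lemma}[Merging lemma]
\label{lem:merge}
Assume that Theorem~\ref{thm:A} holds for fewer than $n$ vertices. Let $S$ be a set of $k$ colours, $1\le k\le n-1$, and let $U\subseteq V$ contain the root of some colour $c_0\in S$. Suppose that at most two arcs of $A(S)$ enter each vertex of $U$, and at most one enters each vertex of $V\setminus U$. Then some arborescence represents $S$ in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|U|\le k$;
\item $|U|\le k+1$, and all colours of $S$ have the same root.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Contraction.} Let $F$ be the set of arcs of $A_{c_0}$ with heads in $V\setminus U$. Since the root of $c_0$ lies in $U$, the components of $(V,F)$ are arborescences whose roots are exactly the vertices of $U$. Let $\pi(u)\in U$ be the root of the component containing $u$. By the assumption on $V\setminus U$,
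\begin{equation}
\label{eq:common}
 \text{the arc of $F$ entering $v\in V\setminus U$ lies in every colour of $S$ whose root is not $v$.}
\end{equation}
For $c\in S$, contract the components of $F$ in $A_c$ and discard loops. The arcs of $A_c$ with heads outside $U$ belong to $F$ and disappear. What remains is the set
\[
 \{\pi(u)v:\ uv\in A_c,\ v\in U,\ \pi(u)\ne v\}
\]
of arcs on $U$. Along these arcs, every vertex of $U$ is reachable from the image under $\pi$ of the root of $A_c$. Hence the set contains an arborescence $A'_c$ on $U$ rooted at that image. At most two arcs of $\bigcup_{c\in S}A'_c$ enter each vertex.

\emph{The smaller instance.} In case~(a), we have $|U|<n$. Apply Theorem~\ref{thm:A} to the arborescences $A'_c$ of any $|U|-1$ colours in $S\setminus\{c_0\}$. In case~(b), apply Lemma~\ref{lem:greedy} to those of any $|U|-1$ colours in $S$. Either way, we obtain an arborescence $B'$ on $U$ and an assignment of distinct colours to its arcs.

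Replace each arc of $B'$, with head $v$ and colour $c$, by the arc of $A_c$ entering $v$, and keep its colour. Call the resulting set $B$, and put $M=F\cup B$. This set has $n-1$ arcs, and every vertex is reachable in it from the root of $B'$. Thus $M$ is an arborescence on $V$.

\emph{Hall's condition.} Let $\varnothing\ne R\subseteq S$. The arcs of $B\setminus A(R)$ have distinct assigned colours, all in $S\setminus R$. If $F\subseteq A(R)$, this gives $|M\setminus A(R)|\le|S\setminus R|$. Otherwise, by~\eqref{eq:common}, all colours of $R$ have the same root $v\notin U$, and $F\setminus A(R)$ consists of the single arc entering $v$. Then $c_0\notin R$, and $S$ has two different roots, so we are in case~(a). There $c_0$ was not assigned to any arc of $B$. Therefore
\[
 |M\setminus A(R)|\le\bigl(|S\setminus R|-1\bigr)+1.
\]
By Lemma~\ref{lem:criterion}, $M$ represents $S$.
\end{proof}

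\section{Proof of the theorem for in-degree two}
\label{sec:proof}

Suppose that Theorem~\ref{thm:A} is false. Choose a counterexample $(A_c)_{c\in C}$ with $n$ minimum and, subject to this, with as few distinct arborescences as possible. Then $n\ge2$. In this section, all arborescences are on $V$ and are contained in $A(C)$. None of them is rainbow, so by Lemma~\ref{lem:def}(i) each of them has a deficient set.

A \emph{class} is a maximal set of colours with the same arborescence. A set of colours is \emph{mixed} if it meets at least two classes.

\subsection{Mixed deficient sets}

\begin{lemma}
\label{lem:norep}
No arborescence represents a union of two or more classes.
\end{lemma}

\begin{proof}
Suppose that $M$ represents such a union $S$. Replace $A_c$ by $M$ for every $c\in S$. The new family satisfies the degree bound because $M\subseteq A(S)$, and it has fewer distinct arborescences. Hence it has a rainbow arborescence $B$. The arcs of $B$ that receive colours of $S$ are at most $|S|$ arcs of $M$, so they form an $S$-rainbow set for the original family. Recolouring these arcs shows that $B$ is rainbow for the original family, a contradiction.
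\end{proof}

\begin{lemma}
\label{lem:mixed}
Let $S$ be mixed and deficient for an arborescence $X$. Then:
\begin{enumerate}
\item $\df_X(S)=1$;
\item the root of every colour of $S$ is the head of an arc of $X\setminus A(S)$;
\item the colours of $S$ do not all have the same root.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding to $S$ the remaining colours of the classes it meets changes neither $A(S)$ nor the set of roots, and does not decrease the deficiency. We may therefore assume that $S$ is a union of classes. Put $k=|S|$.

Let $N$ consist of the root of $X$ and the heads of the arcs of $X\cap A(S)$, so that
\[
 |N|=k+1-\df_X(S)\le k.
\]
If $v\notin N$, then the arc of $X$ entering $v$ lies in $A(C)\setminus A(S)$. By the degree bound,
\begin{equation}
\label{eq:key}
 \text{at most one arc of $A(S)$ enters each vertex of $V\setminus N$.}
\end{equation}
Let $r$ be the root of any colour of $S$, and put $U=N\cup\{r\}$. The hypotheses of Lemma~\ref{lem:merge} hold for $S$ and $U$, so by Lemma~\ref{lem:norep} neither of its cases applies. Since~(a) fails, $|U|=k+1$. This means that $|N|=k$ and $r\notin N$, which gives~(i) and~(ii). Since~(b) fails, we obtain~(iii).
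\end{proof}

\subsection{A critical arborescence}

Call an arborescence $X$ \emph{critical} if some mixed set is deficient for $X$ and $\df_X(R)\le1$ for all $R\subseteq C$.

\begin{lemma}
\label{lem:critical}
There is a critical arborescence.
\end{lemma}

\begin{proof}
Suppose not. If a mixed set is deficient for $X$, then some set has deficiency at least two for $X$. By Lemma~\ref{lem:mixed}(i), this set lies in one class. Consequently,
\begin{equation}
\label{eq:two}
 \text{if a mixed set is deficient for $X$, then $\df_X(L)\ge2$ for some class $L$.}
\end{equation}
In particular, every arborescence has a deficient class.

Let $X$ and $Y$ be equal or adjacent, let $K$ be a class deficient for $X$, and let $K'$ be a class deficient for $Y$. We claim that $K=K'$. By Lemma~\ref{lem:def}(iii), we have $\df_X(K')\ge0$. If $K\ne K'$, then the mixed set $K\cup K'$ is deficient for $X$ by Lemma~\ref{lem:def}(ii). Take $L$ as in~\eqref{eq:two}. One of $K$ and $K'$ differs from $L$, and its union with $L$ is a mixed set of deficiency at least two for $X$. This contradicts Lemma~\ref{lem:mixed}(i) and proves the claim.

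By Lemma~\ref{lem:exchange}(iii), one class $K$ is therefore deficient for every arborescence. But for $c\in K$ we have $\df_{A_c}(K)=|K|-(n-1)\le0$, a contradiction.
\end{proof}

\subsection{Using the last colour}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $X$ be critical, and let $S$ be an inclusion-maximal mixed set that is deficient for $X$. Put $k=|S|$ and $D=X\setminus A(S)$. Then $|X\cap A(S)|=k-1$, so $|D|=|C\setminus S|+1$.

For nonempty $R\subseteq C\setminus S$, the set $S\cup R$ is not deficient for $X$. Thus $k-1+|D\cap A(R)|\ge k+|R|$, that is, $|D\cap A(R)|\ge|R|+1$. By Hall's theorem,
\begin{equation}
\label{eq:D}
 \text{$D-e$ is $(C\setminus S)$-rainbow for every $e\in D$.}
\end{equation}

\parhead{States and spare colours.}
A \emph{state} is an arborescence $Y\supseteq D$ such that its other $k-1$ arcs form an $S$-rainbow set. Since $X$ is critical, Lemma~\ref{lem:def}(i) shows that $X$ is a state. A colour $c\in S$ is \emph{spare} for a state $Y$ if $Y\setminus D$ is $(S\setminus\{c\})$-rainbow. Let $R(Y)$ be the set of spare colours.

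We claim that $R(Y)$ is deficient for $Y$, and in particular nonempty. Indeed, $\df_Y(S)=1$, and by Lemma~\ref{lem:def}(i) every subset of $S$ has deficiency at most one for $Y$. By Lemma~\ref{lem:def}(ii), the deficient subsets of $S$ are closed under intersection, so one of them is contained in all the others. By Lemma~\ref{lem:def}(i) again, $c$ is spare exactly when $S\setminus\{c\}$ contains no deficient set. Hence $R(Y)$ is this smallest deficient set.

Suppose that $c$ is spare for $Y$, that $f\in A_c\setminus Y$ and $e\in Y$, and that $Y-e+f$ is an arborescence. The set $(Y\setminus D)+f$ is $S$-rainbow. If $e\in D$, then $Y-e+f$ would be rainbow by~\eqref{eq:D}. Therefore, for every such exchange,
\begin{equation}
\label{eq:move}
 \text{$e\notin D$, and $Y-e+f$ is a state.}
\end{equation}

\parhead{Shrinking a subtree.}
Among the roots of the colours of $S$, let $v$ have maximum depth in $X$. Then $Z_X(v)$ contains no other such root. By Lemma~\ref{lem:mixed}(ii), an arc of $D$ enters $v$, so $v$ is not the root of any state. Let $Z$ be inclusion-minimal among the sets $Z_Y(v)\subseteq Z_X(v)$, where $Y$ ranges over the states. Call a state $Y$ \emph{reduced} if $Z_Y(v)=Z$.

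We show that every colour $c$ that is spare for a reduced state $Y$ has root $v$. Otherwise the root of $A_c$ lies outside $Z$, and $A_c$ has an arc $f=uw$ with $u\notin Z$ and $w\in Z$. The only arc of $Y$ entering $Z$ from outside belongs to $D$, which is disjoint from $A_c$. Hence $f\notin Y$. Let $e$ be the arc of $Y$ entering $w$. Since $Z_Y(w)\subseteq Z$, Lemma~\ref{lem:exchange}(i) shows that $Y'=Y-e+f$ is an arborescence. By~\eqref{eq:move}, it is a state and $e\notin D$, so $w\ne v$. Then $Z_{Y'}(v)=Z\setminus Z_Y(w)$, contrary to the minimality of $Z$.

Thus, for a reduced state $Y$, all colours of the deficient set $R(Y)$ have root $v$. By Lemma~\ref{lem:mixed}(iii), they have the same arborescence, which we denote by $T(Y)$. Moreover,
\begin{equation}
\label{eq:same}
 \text{$T(Y)=T(Y')$ for adjacent reduced states $Y$ and $Y'$.}
\end{equation}
Otherwise $R(Y)$ and $R(Y')$ would be disjoint. By Lemma~\ref{lem:def}(ii),(iii), their union would be a mixed set deficient for $Y$ whose colours all have root $v$, again contrary to Lemma~\ref{lem:mixed}(iii).

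\parhead{Moving the root.}
Choose a reduced state $Y$ whose root $z$ has minimum depth in $T(Y)$. As $z\ne v$, the arborescence $T(Y)$ has an arc $f=uz$. This arc lies in a spare colour and is not in $Y$. Let $P$ be the path from $z$ to $u$ in $Y$. By Lemma~\ref{lem:exchange}(ii) and~\eqref{eq:move}, no arc of $P$ belongs to $D$. Hence $P$ avoids $v$, and neither $z$ nor $u$ lies in $Z$.

Let $e$ be the last arc of $P$. By Lemma~\ref{lem:exchange}(ii) and~\eqref{eq:move}, $Y'=Y-e+f$ is a state with root $u$. Both ends of $e$ and both ends of $f$ lie outside $Z$, so $Z_{Y'}(v)=Z$ and $Y'$ is reduced. By~\eqref{eq:same}, we have $T(Y')=T(Y)$, and in this arborescence $u$ has smaller depth than $z$. This contradicts the choice of $Y$ and completes the proof.
\end{proof}

\section{Beyond in-degree two}
\label{sec:beyond}

\subsection{Splitting vertices}

\begin{lemma}
\label{lem:split}
Let $G$ be a digraph with $n$ vertices. Every family of $n-1+\ex(G)$ arborescences of $G$ has a rainbow arborescence on $V(G)$.
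\end{lemma}

\begin{proof}
We construct a digraph $\widehat G$. A vertex $v$ of in-degree at most two is replaced by a single vertex $v^1$, and each arc $uv$ entering it by $u^1v^1$. A vertex $v$ with in-neighbours $u_1,\ldots,u_d$, where $d\ge3$, is replaced by a directed cycle $v^1v^2\cdots v^dv^1$, and the arc $u_iv$ by $u_i^1v^i$. The digraph $\widehat G$ has $n+\ex(G)$ vertices and maximum in-degree at most two.

Lift each $A_c$ to a set $\widehat A_c$ as follows. Take the images of its arcs. On the cycle replacing a vertex $v$, add all arcs except the one entering $v^i$, where $i$ is given by $u_iv\in A_c$, or $i=1$ if $v$ is the root of $A_c$. Then $\widehat A_c$ is an arborescence of $\widehat G$.

By Theorem~\ref{thm:A}, the lifted family has a rainbow arborescence. Contract the new cycles in it, discarding their arcs. This gives a set of arcs of $G$ that is rainbow for the original family and along which every vertex is reachable from one vertex. Such a set contains an arborescence of $G$.
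\end{proof}

\subsection{Cut vertices}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We use induction on $n$; the case $n=1$ is trivial. For $n\ge2$ the underlying graph is connected, since $G$ has an arborescence. If it has no cut vertex, then $h(G)=\ex(G)$ and Lemma~\ref{lem:split} applies.

Otherwise, write $V(G)=V_1\cup V_2$, where $V_1\cap V_2=\{y\}$, both sets have at least two vertices, and no arc joins $V_1\setminus\{y\}$ and $V_2\setminus\{y\}$. The blocks of $G[V_i]$ are blocks of $G$. Every colour restricts to an arborescence on each $V_i$, because the restriction has a connected underlying graph and in-degrees at most one, and contains no cycle. Let $C_i$ be the set of colours whose root is not in $V_i\setminus\{y\}$. The restrictions of these colours to $V_i$ have root $y$.

Since $C_1\cup C_2=C$ and $|C|\ge(|V_1|-1)+(|V_2|-1)$, we may assume by symmetry that $|C_1|\ge|V_1|-1$. Lemma~\ref{lem:greedy} gives a rainbow arborescence on $V_1$ with root $y$ that uses $|V_1|-1$ colours. At least $|V_2|-1+h(G[V_2])$ colours remain, and by induction they have a rainbow arborescence on $V_2$. The union of the two is a rainbow arborescence on $V(G)$.
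\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
A block of a cactus has maximum degree at most two, so $h(G)=0$ in~(i).

For~(ii), a block with at most two vertices contributes nothing to $h(G)$. Let $H$ be a block with $p\ge3$ vertices, and let $\deg$ denote degrees in its underlying graph. This graph has minimum degree at least two. It has at most $p+t$ edges, because the underlying graph of $G$ is connected. If $d_H^-(v)\ge3$, then $d_H^-(v)-1\le\deg(v)-1\le2(\deg(v)-2)$. Hence
\[
 \ex(H)\le2\sum_{v\in V(H)}(\deg(v)-2)\le4t,
\]
and Theorem~\ref{thm:B} applies.
\end{proof}

\section{Limitations}
\label{sec:limits}

Apart from being passed on to smaller instances, the degree bound is used only to obtain~\eqref{eq:key}. With in-degree three, the colours of a deficient set can disagree almost everywhere, and they need not have a representative.

\begin{example}
Let $V=\{r,s,s',v_1,\ldots,v_m\}$ with $m\ge5$. Let $T$, $T'$, and $X$ be the arborescences that contain $rs$ and $rs'$ and in which every $v_i$ is entered from $s$, from $s'$, and from $r$, respectively. Their union has maximum in-degree three. If $S$ consists of two copies of $T$ and two copies of $T'$, then $\df_X(S)=2$. However, every arborescence contained in $T\cup T'$ has three arcs of the form $sv_i$ or three arcs of the form $s'v_i$. These three arcs are not $S$-rainbow, so no arborescence represents $S$.
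\end{example}

The example is an obstacle to the method and not to the conjecture, since all its colours have the same root. An extension of our proof would seem to require a weaker notion of representation, in which the colours of $S$ may replace the arcs of $M$ by other arcs.

\section{Open problems}
\label{sec:open}

\begin{problem}[In-degree three]
Does Conjecture~\ref{conj} hold when every vertex has at most three in-neighbours? We do not know the answer even for subcubic underlying graphs.
\end{problem}

\begin{problem}[Few vertices of large in-degree]
Theorem~\ref{thm:B} charges $d-1$ additional colours for a vertex of in-degree $d\ge3$. Is there a function $g$ such that $n-1+g(q)$ colours suffice whenever at most $q$ vertices have in-degree greater than two?
\end{problem}

\begin{problem}[Complexity]
Can the arborescence in Theorem~\ref{thm:A} be found in polynomial time? Every merging step solves a smaller instance recursively, and our proof gives no polynomial bound on the total number of recursive calls.
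\end{problem}

\end{document}
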